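\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{thmIntr}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem*{remIntr}{Remark}

\newcommand{\A}{{\mathbb A}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\mS}{{\mathbb S}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sJ}{{\mathcal J}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sper}{\operatorname{Sper}}
\newcommand{\Hom}{\operatorname{Hom}}
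\newcommand{\Chow}{\operatorname{Chow}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\cofib}{\operatorname{cofib}}
\newcommand{\hocolim}{\operatorname{hocolim}}

\begin{document}

\title{Tits buildings and invertible motivic spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The parabolic subgroups of a reductive group form a simplicial scheme, its Tits building. We prove a motivic analog of the Solomon--Tits theorem:
\begin{thmIntr}
Let $G$ be a reductive group scheme over a scheme $S$. The unreduced suspension of the building of $G$ is invertible in $\SH(S)$.
\end{thmIntr}
For groups of inner type over a perfect field we find all relations among the resulting invertible motives with mod $p$ coefficients, for $p$ different from the characteristic. As an application, central simple algebras give a free abelian group of invertible spectra, most of which become the sphere spectrum after rationalization.
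\end{abstract}

\tableofcontents

\section*{Introduction}

Solomon and Tits \cite{Sol69} showed that the poset of proper parabolic subgroups of a reductive group over a field has the homotopy type of a wedge of spheres. Over the real numbers one can also take the topology of the flag manifolds into account, and the building then becomes a single sphere \cite{Mit88}. In motivic homotopy theory one can keep the flag varieties themselves. Gluing them along their projections gives a motivic space, and we write $\St_G$ for the spectrum of its unreduced suspension. For a split group with $N$ positive roots and $\ell$ simple roots, the Bruhat cells cancel and leave the sphere $S^{2N+\ell,N}$.

One cannot deduce the general case from the split case, because extension of scalars is not conservative on $\SH(k)$. When $G$ is anisotropic, none of the varieties from which the building is made has a rational point. Nevertheless $\St_G$ is always an invertible object.

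\begin{thmIntr}
Let $S$ be a quasi-compact, quasi-separated scheme and let $G$ be a reductive group scheme over $S$. Then $\St_G$ is invertible in $\SH(S)$.
\end{thmIntr}

No primes are inverted, and $G$ may be of outer type. In particular every torsor under a reductive group determines an element of $\Pic\SH(S)$.

\begin{remIntr}
For the automorphism group of a conic, the building is the conic itself. For $G=PGL(A)$ with $A$ of degree three, it is the homotopy pushout of the projections from the full flag variety to the Severi--Brauer varieties of $A$ and $A^{op}$. Its suspension is a twisted form of $S^{8,3}$.
\end{remIntr}

We next ask which of these objects are isomorphic. Let $k$ be a perfect field, let $p\neq\operatorname{char}k$ be a prime, and let $G$ be of inner type. For an extension $L/k$, choose a minimal parabolic subgroup of $G$ over a maximal prime-to-$p$ extension of $L$. Write $d_p(G_L)$ for the dimension of its unipotent radical and $r_p(G_L)$ for its semisimple corank.

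\begin{thmIntr}
Let $G_1,\ldots,G_s$ be reductive groups of inner type over $k$. The motive of $\bigwedge_i\St_{G_i}^{\wedge m_i}$ in $DM(k,\F_p)$ is isomorphic to $\F_p(b)[2b+c]$ if and only if
\[
\sum_i m_i\,d_p(G_{i,L})=b\quad\text{and}\quad\sum_i m_i\,r_p(G_{i,L})=c
\]
for every extension $L/k$.
\end{thmIntr}

This applies in particular to central simple algebras of arbitrary index. We obtain a free abelian subgroup of $\Pic\SH(k)$ with one generator for each nontrivial cyclic subgroup of $\Br(k)$ of prime power order, prime to the characteristic.

Our starting point was the theorem of Ananyevskiy--Levine--Panin \cite{ALP}. Together with the work of Cisinski--D\'eglise \cite{CD}, it describes the rational sphere spectrum by means of motivic cohomology and the Witt sheaf. In \S\ref{sec:rational} we compute $(\St_G)_\Q$ in these terms, and find that rationalization has a large kernel on $\Pic\SH(k)$. We do not settle the integral finiteness questions raised in \cite{ALP}, nor do we determine the whole Picard group.

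The closest earlier work concerns quadrics. Hu \cite{Hu05} proved that certain low-dimensional quadrics give invertible spectra. Bachmann \cite{Ba17} proved that the reduced motive of every smooth affine quadric is invertible, in characteristic different from $2$, and Vishik \cite{Vi19} described the subgroup which these motives generate. Our strategy is modelled on Bachmann's: test an object over fields where the varieties involved acquire points, and again after discarding the anisotropic ones. The argument of \S\ref{sec:Pic} extends his treatment of quadrics to flag varieties, using the upper motives of Karpenko \cite{Ka13}. The cancellation in \S\ref{sec:isotropic} is a motivic form of a familiar argument in the theory of the Steinberg representation; compare \cite{CLT80}.

\section{Preliminaries}

We regard $\SH(S)$ as a stable symmetric monoidal $\infty$-category with unit $\mS$. For $X$ smooth over $S$ we put $[X]=\Sigma^\infty_TX_+$. For a separated $k$-scheme of finite type $a\colon X\to\Spec k$ we put $h_c(X)=a_!\mS$, and we write $h(X)$ for this object if $X$ is proper. We use the following parts of the six functor formalism \cite{CD}, \cite{Ho17}.

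\begin{enumerate}
\item[(P1)] If $X$ is smooth and proper over $S$, then $[X]$ is dualizable. Over a field its dual is $h(X)$, naturally in $X$.
\item[(P2)] For $Z$ closed in a proper $k$-scheme $X$, the fiber $h(X,Z)$ of $h(X)\to h(Z)$ is $h_c(X\setminus Z)$. A morphism $f\colon X\to X'$ of proper $k$-schemes with $f^{-1}(Z')=Z$, which is an isomorphism over $X'\setminus Z'$, induces an isomorphism $h(X',Z')\to h(X,Z)$.
\item[(P3)] If $X$ is noetherian of finite dimension, the pullback functors to the residue fields of $X$ are jointly conservative on $\SH(X)$ \cite[Proposition B.3]{BH21}.
\end{enumerate}
For parabolic subgroups we refer to \cite[Exp.~XXVI]{SGA3}.

\begin{definition}
Let $G$ be a reductive group scheme over $S$. Let $\Fl_n$ be the scheme of chains of parabolic subgroups
\[
P_0\subset P_1\subset\cdots\subset P_n\subset G
\]
in which all inclusions are strict on every fiber. It is smooth and proper over $S$, and is empty for large $n$. Omitting members of a chain makes $\Fl_\bullet$ a semi-simplicial scheme, the \emph{building} of $G$. The \emph{Steinberg spectrum} of $G$ is
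\[
\St_G=\cofib\bigl(\hocolim_n[\Fl_n]\to\mS\bigr).
\]
We denote the canonical map by $e_G\colon\mS\to\St_G$.
\end{definition}

The homotopy colimit has a finite filtration with layers $\Sigma^n[\Fl_n]$. Hence $\St_G$ is dualizable by (P1). Its formation commutes with base change, and $\St_G=\mS$ if $G$ is a torus.

\begin{definition}
For a set $\sX$ of smooth $k$-schemes of finite type, let $\sJ(\sX)$ be the localizing tensor ideal of $\SH(k)$ generated by the objects $[X]$, $X\in\sX$.
\end{definition}

If a smooth $k$-scheme $Y$ admits a map to some $X\in\sX$, then $[Y]$ is a retract of $[Y]\wedge[X]$, and so lies in $\sJ(\sX)$. If $f\colon\Spec k'\to\Spec k$ is finite \'etale and $\Spec k'\in\sX$, then $f_*E$ lies in $\sJ(\sX)$ for all $E\in\SH(k')$. Indeed, $f_*E$ is a retract of $f_*f^*f_*E\cong[\Spec k']\wedge f_*E$.

\begin{lemma}\label{lem:criterion}
Let $E\in\SH(k)$ be dualizable. Suppose that
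\begin{enumerate}
\item $E$ is invertible in $\SH(k)/\sJ(\sX)$;
\item $E_{k(x)}$ is invertible for every point $x$ of every $X\in\sX$.
\end{enumerate}
Then $E$ is invertible.
\end{lemma}

\begin{proof}
Let $C$ be the cofiber of the evaluation map $E\wedge E^\vee\to\mS$. By (1), $C$ lies in $\sJ(\sX)$. For $X\in\sX$ with structure map $a$, condition (2) and (P3) give $a^*C=0$. Thus $C\wedge[X]\cong a_\sharp a^*C=0$. It follows that $C$ annihilates all of $\sJ(\sX)$, and in particular $C\wedge C=0$. Since $C$ is dualizable, it is a retract of $C\wedge C^\vee\wedge C$. Hence $C=0$.
\end{proof}

\section{The building of an isotropic group}\label{sec:isotropic}

Let $G$ be a reductive group over a field $k$, and let $k^s$ be a separable closure. Let $\Phi$ be the root system of $G_{k^s}$, with positive roots $\Phi^+$, simple roots $\Delta$ and Weyl group $W$. For $I\subset\Delta$ we have the subsystem $\Phi_I$, the subgroup $W_I$, and the standard parabolic subgroup $P_I$ with roots $\Phi^+\cup\Phi_I$.

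Let $\Gamma$ be the image of $\operatorname{Gal}(k^s/k)$ in the automorphism group of the Dynkin diagram. It is the Galois group of a finite extension of $k$, and $G$ is of \emph{inner type} if $\Gamma=1$. We write $\sJ_G$ for the ideal $\sJ(\sX)$, where $\sX$ consists of the spectra of the fixed fields of the proper subgroups of $\Gamma$. Thus $\sJ_G=0$ for a group of inner type.

For a $\Gamma$-stable subset $I\subset\Delta$, let $X_I$ be the $k$-variety of parabolic subgroups of type $I$. We have projections $X_I\to X_{I'}$ for $I\subset I'$, and $X_\Delta=\Spec k$. These varieties form a commutative cube, whose directions are the $\Gamma$-orbits in $\Delta$. Let $\St'_G$ be the total cofiber of the cube $I\mapsto[X_I]$.

\begin{lemma}\label{lem:cube}
There is an isomorphism $\St'_G\cong\St_G$ in $\SH(k)/\sJ_G$.
\end{lemma}

\begin{proof}
A chain of parabolic subgroups is determined by its smallest member and the types of its members. The chains whose types are all $\Gamma$-stable therefore form a semi-simplicial subscheme of $\Fl_\bullet$, with $n$-simplices
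\[
\coprod_{I_0\subsetneq\cdots\subsetneq I_n\subsetneq\Delta}X_{I_0}.
\]
This is the usual model for the homotopy colimit of $X_I$ over the proper stable subsets $I$. Every remaining component of $\Fl_n$ maps to the spectrum of the fixed field of the stabilizer of a chain of types, and this stabilizer is a proper subgroup of $\Gamma$. These components lie in $\sJ_G$.
\end{proof}

Fix a $\Gamma$-stable subset $J\subset\Delta$. Put
\[
{}^JW=\{w\in W\mid w^{-1}(J)\subset\Phi^+\},
\]
the set of shortest representatives of the cosets $W_Jw$. Its longest element is $w_1=w_{0,J}w_0$, where $w_0$ and $w_{0,J}$ are the longest elements of $W$ and $W_J$. Put $J^*=-w_0(J)$. For $w\in{}^JW$ define
\[
A(w)=\{\alpha\in\Delta\mid w\alpha\in\Phi^+\},\qquad
F(w)=\{\alpha\in A(w)\mid w\alpha\notin\Phi_J\}.
\]
Then $A(w_1)=J^*$, and $w_1$ maps $J^*$ bijectively and $\Gamma$-equivariantly onto $J$.

The shortest representatives of the double cosets $W_J\backslash W/W_I$ are the $w\in{}^JW$ with $I\subset A(w)$. For such a $w$, let $O_{w,I}$ be the corresponding $P_J$-orbit in $G_{k^s}/P_I$. The boundary of $O_{w,I}$ consists of orbits $O_{v,I}$ with $v$ shorter than $w$. For $I\subset I'$, the image of $O_{w,I}$ in $G_{k^s}/P_{I'}$ is $O_{w,I'}$ if $I'\subset A(w)$. Otherwise it is an orbit $O_{v,I'}$ with $v$ shorter than $w$.

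\begin{lemma}\label{lem:roots}
Let $w\in{}^JW$.
\begin{enumerate}
\item If $w\neq w_1$, then $F(w)$ is not empty.
\item If $I\subset A(w)$ and $F\subset F(w)$, then $O_{w,I}\to O_{w,I\cup F}$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $F(w)$ is empty, and let $\alpha\in\Delta$. If $w\alpha$ is positive, it lies in $\Phi_J$. If $w\alpha$ is negative, it does not lie in $\Phi_J$, because $w^{-1}$ preserves the signs of the roots in $\Phi_J$. In both cases $w_{0,J}w\alpha$ is negative. Hence $w_{0,J}w=w_0$.

(2) The stabilizers are $P_J\cap wP_Iw^{-1}$ and $P_J\cap wP_{I\cup F}w^{-1}$. They are smooth and connected and contain the standard maximal torus, so it suffices to compare their roots. A root of $P_{I\cup F}$ which is not a root of $P_I$ has the form $-\beta$. Here $\beta$ is a nonnegative combination of elements of $I\cup F$, in which some $\alpha\in F$ occurs. The element $w$ takes all of $I\cup F$ to positive roots, and $w\alpha$ involves a simple root outside $J$. Thus $w\beta$ is positive and does not lie in $\Phi_J$. Consequently $-w\beta$ is not a root of $P_J$.
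\end{proof}

\begin{theorem}\label{thm:Levi}
Let $P\subset G$ be a parabolic $k$-subgroup of type $J$, with unipotent radical $U$ and Levi quotient $M=P/U$. Let $d=\dim U$, and let $r$ be the number of $\Gamma$-orbits in $\Delta\setminus J$. Then
\[
\St_G\cong\Sigma^{2d+r,d}\St_M\quad\text{in }\SH(k)/\sJ_G.
\]
\end{theorem}

\begin{proof}
The Galois action on the Dynkin diagram $J$ of $M$ is induced by that on $\Delta$, so $\sJ_M\subset\sJ_G$. By Lemma~\ref{lem:cube} it suffices to compare $\St'_G$ and $\St'_M$. We compare their duals. The dual of $\St'_G$ is the total fiber of the cube $I\mapsto h(X_I)$.

Identify $P_{k^s}$ with $P_J$. The Galois group permutes the $P$-orbits in $(X_I)_{k^s}$ through the action of $\Gamma$ on ${}^JW$. Number the $\Gamma$-orbits in ${}^JW$ as $\omega_1,\ldots,\omega_m$, in order of nondecreasing length. Thus $\omega_m=\{w_1\}$.

Let $Z_I^j\subset X_I$ be the reduced closed subscheme whose geometric points form the union of the $O_{w,I}$ with $w\in\omega_1\cup\cdots\cup\omega_j$ and $I\subset A(w)$. Put $Z_I^0=\emptyset$. The projections take $Z_I^j$ into $Z_{I'}^j$. We obtain a finite filtration of the cube $h(X_I)$, whose layers are the cubes
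\[
C_j(I)=h(Z_I^j,Z_I^{j-1}).
\]
There are three cases.

Suppose first that $\omega_j$ has more than one element. Orbits indexed by distinct elements of the same length do not meet each other's closures. So $Z_I^j\setminus Z_I^{j-1}$ admits a map to the spectrum of the fixed field of the stabilizer of an element of $\omega_j$. By (P2), every vertex of $C_j$ lies in $\sJ_G$.

Suppose next that $\omega_j=\{w\}$ with $w\neq w_1$. By Lemma~\ref{lem:roots}(1), the stable set $F(w)$ contains a $\Gamma$-orbit $F$. Consider an edge
\[
C_j(I\cup F)\to C_j(I).
\]
If $I\not\subset A(w)$, both ends are zero. If $I\subset A(w)$, the map $Z_I^j\to Z_{I\cup F}^j$ takes $Z_I^{j-1}$ into $Z_{I\cup F}^{j-1}$. It is an isomorphism between the complements, by Lemma~\ref{lem:roots}(2). So the edge is an isomorphism by (P2). All edges in the direction $F$ are isomorphisms, and hence the total fiber of $C_j$ is zero.

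It remains to consider $C_m$. It vanishes outside the face $I\subset J^*$, which has codimension $r$. Its total fiber is therefore $\Sigma^{-r}$ of the total fiber of this face.

The open orbit $O\subset X_{J^*}$ parametrizes the parabolic subgroups opposite to $P$. It is isomorphic to $U$, hence to $\A^d$, as a $k$-scheme. For $I\subset J^*$, the open orbit in $X_I$ is the inverse image of $O$. It parametrizes pairs consisting of a subgroup $P^-$ opposite to $P$ and a parabolic subgroup of $P\cap P^-\cong M$ of type $w_1(I)$. Write $Y_K$ for the variety of parabolic subgroups of $M$ of type $K$. We have obtained isomorphisms over $O$
\[
X_I\times_{X_{J^*}}O\cong O\times Y_{w_1(I)},
\]
compatible with the projections as $I$ varies.

Let $u\colon O\to X_{J^*}$ be the inclusion, and let $q_I\colon X_I\to X_{J^*}$ and $a\colon X_{J^*}\to\Spec k$ be the projections. Localization, base change and the projection formula give
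\[
C_m(I)\cong a_*u_!u^*q_{I*}\mS\cong h_c(\A^d)\wedge h(Y_{w_1(I)}),
\]
naturally in $I\subset J^*$. Since $h_c(\A^d)=\Sigma^{-2d,-d}\mS$, the total fiber of $C_m$ is $\Sigma^{-2d-r,-d}(\St'_M)^\vee$.

Modulo $\sJ_G$, this is the only layer which contributes to $(\St'_G)^\vee$. Dualizing proves the theorem.
\end{proof}

\begin{corollary}\label{cor:inner}
If $G$ is of inner type, then $\St_G\cong\Sigma^{2d+r,d}\St_M$ in $\SH(k)$, with $r=|\Delta\setminus J|$. If $G$ is split, then $\St_G\cong\Sigma^{2N+\ell,N}\mS$, where $N=|\Phi^+|$ and $\ell=|\Delta|$.
\end{corollary}

\begin{proof}
Here $\sJ_G=0$. For the second assertion, take $P$ to be a Borel subgroup.
\end{proof}

\section{Invertibility of $\St_G$}

\begin{theorem}[motivic Solomon--Tits]\label{thm:Main}
Let $G$ be a reductive group scheme over a quasi-compact, quasi-separated scheme $S$. Then $\St_G$ is invertible in $\SH(S)$.
\end{theorem}

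\begin{proof}
We must show that the cofiber of the evaluation map of $\St_G$ vanishes. This cofiber commutes with base change, and its vanishing is Zariski local. We may thus assume that $S$ is affine. Then $G$ descends to a scheme of finite type over $\Z$, and (P3) reduces us to the case $S=\Spec k$.

We argue over all fields at once, by induction on the pair $(|\Delta|,|\Gamma|)$ in lexicographic order. If $\Delta$ is empty, then $\St_G=\mS$.

Suppose first that $G$ has a proper parabolic $k$-subgroup, with Levi quotient $M$. The spectrum $\St_M$ is invertible by induction, so Theorem~\ref{thm:Levi} shows that $\St_G$ is invertible modulo $\sJ_G$. Over each of the fields defining $\sJ_G$, the group $\Gamma$ is replaced by a proper subgroup. So $\St_G$ is invertible over these fields, again by induction. Lemma~\ref{lem:criterion} now shows that $\St_G$ is invertible.

For arbitrary $G$, apply Lemma~\ref{lem:criterion} with $\sX=\{\Fl_0\}$. Every $\Fl_n$ maps to $\Fl_0$, so $e_G\colon\mS\to\St_G$ is an isomorphism modulo $\sJ(\sX)$. For $x\in\Fl_0$, the group $G_{k(x)}$ has a proper parabolic subgroup, and the Galois group of $k(x)$ acts on $\Delta$ through a subgroup of $\Gamma$. Thus $(\St_G)_{k(x)}$ is invertible, either by induction or by the case already treated.
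\end{proof}

The map $e_G$ plays the role of the Euler class of a representation sphere. In particular, the localization which discards the flag varieties of $G$ is obtained, like $\mS[\eta^{-1}]$, by inverting one map between invertible objects.

\begin{corollary}
Let $\check C$ be the \v Cech nerve of $\Fl_0\to S$. Then
\[
\hocolim\bigl(\mS\xrightarrow{e_G}\St_G\xrightarrow{1\wedge e_G}\St_G^{\wedge2}\to\cdots\bigr)
\cong\cofib\bigl([\check C]\to\mS\bigr).
\]
\end{corollary}

\begin{proof}
The right-hand side is characterized, as an object under $\mS$, by two properties: it annihilates $[\Fl_0]$, and the fiber of the map from $\mS$ lies in the localizing tensor ideal generated by $[\Fl_0]$. The left-hand side has the second property, because the fiber of $e_G$ lies in this ideal. The composite $[\Fl_0]\to\mS\to\St_G$ is null, and $\Fl_0\times_S\Fl_0\to\Fl_0$ has a section. Hence $[\Fl_0]\wedge e_G$ is null, which gives the first property.
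\end{proof}

\section{Relations in the Picard group}\label{sec:Pic}

From now on $k$ is a perfect field. Let $p\neq\operatorname{char}k$ be a prime. We use covariant Chow motives with $\F_p$-coefficients, and write $M\{i\}=M(i)[2i]$. By a \emph{flag variety} we mean a projective homogeneous variety under a reductive group of inner type.

Let $\sC\subset\Chow(k,\F_p)$ consist of the finite sums of Tate twists of summands of motives of flag varieties. It is closed under tensor products and duals. Let $\sD$ be the thick subcategory of $DM_{gm}(k,\F_p)$ generated by $\sC$. For $G$ of inner type, the motive of $\St_G$ is an invertible object of $\sD$, which we again denote by $\St_G$.

We need two known results.

\begin{enumerate}
\item[(M1)] There is an exact symmetric monoidal weight complex functor
\[
t\colon DM_{gm}(k,\F_p)\to K^b(\Chow(k,\F_p)).
\]
It is the identity on Chow motives and is compatible with extension of the base field. If $t(E)$ is homotopy equivalent to a complex concentrated in degree zero, then $E$ is a Chow motive. The same holds with rational coefficients. See \cite{Bo10}, \cite{Bo11}, \cite{So19}, \cite{Ao20}.

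\item[(M2)] Over any field, $\sC$ is a Krull--Schmidt category, and every endomorphism has a power which is idempotent. For a flag variety $X$, the structure map $\epsilon\colon M(X)\to\F_p$ is nonzero on an indecomposable summand $U(X)$, unique up to isomorphism and called the upper motive. Every indecomposable object of $\sC$ is of the form $U(X)\{i\}$. See \cite{CM06} and \cite[\S2 and Theorem 3.5]{Ka13}.
\end{enumerate}

Call a variety \emph{$p$-anisotropic} if all its closed points have degree divisible by $p$. If a flag variety $X$ is not $p$-anisotropic, then $U(X)=\F_p$. Hence every object of $\sC$ is a sum of Tate motives and of twisted summands of motives of $p$-anisotropic varieties.

\begin{definition}
For $M\in\sC$ and an extension $L/k$, let $T_L(M)$ be the graded vector space with
\[
T_L(M)_i=\Hom(\F_p\{i\},M_L)\big/\{f\mid gf=0\text{ for all }g\colon M_L\to\F_p\{i\}\}.
\]
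\end{definition}

The functor $T_L$ is additive and takes $\F_p\{i\}$ to a line in degree $i$. If $Y$ is $p$-anisotropic over $L$, then all intersection numbers on $Y$, and on its product with any smooth projective variety, vanish modulo $p$. So such summands contribute nothing to $T_L$, even after tensoring with another motive. The decomposition just described, applied over $L$, now shows that $T_L$ is symmetric monoidal. It also shows that $T_L$ is unchanged by algebraic extensions of $L$ of degree prime to $p$.

\begin{definition}
Let $E\in\Pic\sD$. The complex $T_Lt(E)$ is invertible, so its total cohomology is one-dimensional. It is therefore homotopy equivalent to $T_Lt(\F_p\{b\}[c])$ for a unique pair $(b,c)$. We put $\deg_L(E)=(b,c)$. This defines a homomorphism $\deg_L\colon\Pic\sD\to\Z^2$.
\end{definition}

\begin{lemma}\label{lem:degree}
For $G$ of inner type, $\deg_L(\St_G)=(d_p(G_L),r_p(G_L))$.
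\end{lemma}

\begin{proof}
Replace $L$ by a maximal prime-to-$p$ extension. Then $L$ is perfect, and its finite extensions have $p$-power degree. Apply Corollary~\ref{cor:inner} to a minimal parabolic subgroup of $G_L$, with Levi quotient $M$. The varieties of proper parabolic subgroups of $M$ have no rational points, so they are $p$-anisotropic. Thus $T_Lt(e_M)$ is a homotopy equivalence, and $\deg_L(\St_M)=(0,0)$.
\end{proof}

\begin{theorem}\label{thm:injective}
Let $E\in\Pic\sD$. If $\deg_L(E)=(0,0)$ for every extension $L/k$, then $E\cong\F_p$.
\end{theorem}

\begin{proof}
Represent $t(E)$ by a bounded complex $(C^\bullet,\partial)$ in $\sC$ with the smallest possible number of indecomposable summands. Let $j$ be the largest degree with $C^j\neq0$. We claim that $j\le0$.

Suppose that $j>0$. Choose an indecomposable summand $U(X)\{i\}$ of $C^j$, with projection $\pi$, and put $L=k(X)$. The generic point of $X$ gives a map $\xi\colon\F_p\to M(X)_L$ with $\epsilon\xi=1$. In particular, $\epsilon$ is split surjective on $U(X)_L$.

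By hypothesis, $T_L(C^{j-1})\to T_L(C^j)$ is surjective. Hence there is a map $f\colon\F_p\{i\}\to C^{j-1}_L$ with $\epsilon\pi\partial f=1$. Restriction of cycles to the generic point of $X$ is surjective, so $f=\phi_L\xi$ for some morphism
\[
\phi\colon M(X)\{i\}\to C^{j-1}
\]
defined over $k$. As $\Hom(M(X),\F_p)$ is spanned by $\epsilon$, evaluation on $\xi$ shows that $\epsilon\pi\partial\phi=\epsilon$.

Let $\psi$ be the restriction of $\pi\partial\phi$ to $U(X)\{i\}$. It is an endomorphism of an indecomposable object, and it is not nilpotent because $\epsilon\psi=\epsilon\neq0$. By (M2), $\psi$ is invertible. Therefore $\pi\partial$ is split surjective, and $C^\bullet$ has a nonzero contractible direct summand. This contradicts minimality, and proves the claim.

The dual complex is a minimal representative of $t(E^{-1})$, so the claim applies to it as well. Thus $C^\bullet$ is concentrated in degree zero, and $E$ lies in $\sC$ by (M1). Since $T_k(E)_0\neq0$, the motive $\F_p$ is a summand of $E$. Finally, $E$ is invertible and so has endomorphism ring $\F_p$. It is therefore indecomposable.
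\end{proof}

\begin{corollary}\label{cor:relations}
The group $\Pic\sD$ is torsion free. For groups $G_i$ of inner type and integers $m_i$, we have $\bigotimes_i\St_{G_i}^{\otimes m_i}\cong\F_p\{b\}[c]$ if and only if
\[
\sum_im_i\bigl(d_p(G_{i,L}),r_p(G_{i,L})\bigr)=(b,c)
\]
for all extensions $L/k$.
\end{corollary}

\begin{proof}
Combine Lemma~\ref{lem:degree} and Theorem~\ref{thm:injective}.
\end{proof}

For a central simple algebra $A$ of degree $n$, write $\St(A)=\St_{PGL(A)}$. Let $e$ be the $p$-part of $\ind(A_L)$. Over a maximal prime-to-$p$ extension of $L$, a minimal parabolic subgroup has $n/e$ diagonal blocks of degree $e$. Hence
\begin{equation}\label{eq:algebra}
\deg_L\St(A)=\Bigl(\frac{n(n-e)}2,\ \frac ne-1\Bigr).
\end{equation}

\begin{corollary}
The motives $\St(A)$ and $\St(B)$ are isomorphic in $DM(k,\F_p)$ if and only if $A$ and $B$ have the same degree and their $p$-primary components generate the same subgroup of $\Br(k)$.
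\end{corollary}

\begin{proof}
By Corollary~\ref{cor:relations} and \eqref{eq:algebra}, the motives are isomorphic exactly when the degrees agree and the $p$-parts of the indices agree over every extension. Generators of the same cyclic subgroup have the same index. Conversely, Amitsur's theorem \cite{Am55} says that the function field of a Severi--Brauer variety splits only the multiples of its Brauer class. Apply it to both $p$-primary components.
\end{proof}

\begin{theorem}\label{thm:Brauer}
For each nontrivial cyclic subgroup $C\subset\Br(k)$ of prime power order, prime to the characteristic, choose an algebra $A_C$ whose class generates $C$. The spectra $\St(A_C)$, together with $\Sigma^{1,0}\mS$ and $\Sigma^{2,1}\mS$, freely generate an abelian subgroup of $\Pic\SH(k)$.
\end{theorem}

\begin{proof}
Suppose that $\bigwedge_C\St(A_C)^{\wedge m_C}\cong\Sigma^{a,b}\mS$, with almost all $m_C$ equal to zero. Fix $p$ and pass to motives with $\F_p$-coefficients. For $C$ of order prime to $p$, the value \eqref{eq:algebra} does not depend on $L$. So the function
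\begin{equation}\label{eq:constant}
L\longmapsto\sum_{C\text{ a }p\text{-group}}m_C\deg(A_C)\ind((A_C)_L)
\end{equation}
is constant.

Let $B$ be the finite $p$-group generated by the $C$ which occur in this sum, and let $H\subset B$ be any subgroup. There is an extension $L/k$ such that $B\to\Br(L)$ has kernel $H$ and every class in its image has index equal to its period. To construct it, first split generators of $H$ by function fields of Severi--Brauer varieties. Then take each class $\beta$ in turn, say of period $q$, and pass to the function field of the generalized Severi--Brauer variety which reduces its index to $q$. The kernel of this last step on Brauer groups is generated by $q\beta=0$ \cite{Bl91}, so no periods change.

Over this field, $\ind((A_C)_L)=[C:C\cap H]$. Let $\delta_D(H)$ be $1$ if $D\subset H$, and $0$ otherwise. Then
\[
[C:C\cap H]=|C|-(p-1)\sum_{1\neq D\subset C}[C:D]\,\delta_D(H).
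\]
The functions $\delta_D$, for the cyclic subgroups $D\subset B$ including the trivial one, are linearly independent. Indeed, a linear relation can be evaluated at a minimal $D$ occurring in it. The displayed formula is triangular with nonzero diagonal entries, so the constancy of \eqref{eq:constant} forces $m_C=0$ for all $p$-groups $C$.

This holds for every $p$. Finally, $\deg_k$ shows that $a=b=0$.
\end{proof}

\section{Rational Steinberg spectra and Witt sheaves}\label{sec:rational}

We have $\SH(k)_\Q=\SH(k)^+_\Q\times\SH(k)^-_\Q$. The plus part is $DM(k,\Q)$ \cite{CD}. By \cite{ALP}, the unit of the minus part is the Eilenberg--MacLane spectrum $EM(W_\Q)$ of the rational Witt sheaf.

Bachmann \cite{Ba18} identifies the minus part with the derived category of sheaves of $\Q$-vector spaces on the profinite space $\Sper k$ of orderings. The stalk at an ordering is computed by base change to its real closure $R$. There $\Sigma^{a,b}\mS$ becomes $\Q[a-b]$, and $[X]$ becomes zero if $X(R)$ is empty. For a closed and open subset $V\subset\Sper k$, write $EM(W_\Q)_V$ for the corresponding summand of the unit.

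Let $G$ be of inner type, with $N$ positive roots and $\ell$ simple roots. For an ordering $x$, let $d(x)$ be the dimension of the unipotent radical of a minimal parabolic subgroup over the real closure, and let $r(x)$ be its semisimple corank. Put
\[
V_n=\{x\in\Sper k\mid d(x)+r(x)=n\}.
\]

\begin{theorem}\label{thm:rational}
The sets $V_n$ are closed and open, and
\[
(\St_G)^+_\Q\cong\Q(N)[2N+\ell],\qquad
(\St_G)^-_\Q\cong\bigoplus_n\Sigma^{n,0}EM(W_\Q)_{V_n}.
\]
\end{theorem}

\begin{proof}
Since $G$ is of inner type, the Galois group acts trivially on the Schubert bases of the Chow groups of its flag varieties. By a transfer argument, their rational Chow motives are sums of Tate motives. So the rational weight complex of $\St_G$ is a complex of pure Tate motives. Extension of scalars is an equivalence on the category of such motives. Corollary~\ref{cor:inner}, applied over $k^s$, therefore identifies this complex with that of $\Q\{N\}[\ell]$. The first isomorphism follows from (M1).

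For the minus part, apply Corollary~\ref{cor:inner} to a minimal parabolic subgroup over the real closure at $x$. Its Levi quotient has no proper parabolic subgroups over that field. Hence the stalk of $(\St_G)^-_\Q$ at $x$ is $\Q[d(x)+r(x)]$. By Theorem~\ref{thm:Main}, this complex of sheaves is invertible, and thus is locally a shift of the constant sheaf. Every open cover of a profinite space is refined by a finite partition into closed and open subsets. This gives the assertion about the $V_n$ and the second isomorphism.
\end{proof}

\begin{corollary}
The kernel of $\Pic\SH(k)\to\Pic\SH(k)_\Q$ contains a free abelian group with one generator for each nontrivial cyclic subgroup of $\Br(k)$ of odd prime power order, prime to the characteristic. If $k$ is not formally real, the word ``odd'' can be omitted.
\end{corollary}

\begin{proof}
In either case, the algebras $A_C$ split over every real closure of $k$. By Theorem~\ref{thm:rational}, the normalized spectra $\Sigma^{-2N-\ell,-N}\St(A_C)$ become isomorphic to $\mS_\Q$. They are independent by Theorem~\ref{thm:Brauer}.
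\end{proof}

\begin{remark}
By Corollary~\ref{cor:inner}, each of these normalized spectra also becomes the sphere spectrum over a finite extension of $k$. Thus neither extension to the algebraic closure, nor rational motivic cohomology, nor the rational Witt sheaf distinguishes it from $\mS$.
\end{remark}

\end{document}
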